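# Noise thresholds and phase diffusion at anharmonic resonances with recursive delay feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive delay feedback resonates with the harmonics of a noisy oscillator, most strongly when the recursion parameter $R$ is close to 1. Existing theories linearize in the noise or use a Gaussian closure. We treat the averaged phase equation in the limit $R\to1$ with neither approximation, for any ratio of noise to feedback and any number of harmonics. We obtain the exact mean frequency and phase diffusion constant of every stable rotating state. For an isolated harmonic we find a sharp noise threshold and closed formulas at the centre of the resonance. Linear theory predicts that phase diffusion vanishes there as $(1-R)^2$. We prove that it stays above an explicit positive floor for every delay and detuning, and that the harmonic oscillator attains this floor.

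*Keywords:* Phase diffusion; Recursive delay feedback; Anharmonicity; Phase slips

## 1. Introduction

Feeding the past of an oscillator back to its input can stabilize periodic orbits [1] and reduce phase noise [2]. In the recursive version [3] the signal circulates in a loop with round-trip time $\tau$, and a fraction $R$ survives each trip, as in a resonator. Coherence is measured by the diffusion constant $D$ of the phase, $\operatorname{Var}\varphi(T)\approx DT$.

Harmonic oscillators were analysed in linear and Gaussian approximations in [2,4]. Goldobin [5] treated general limit cycles to linear order in the noise and found

$$D_{\rm lin}=D_0\left(\partial\Omega/\partial\Omega_0\right)^2. \tag{1}$$

Here $\Omega$ is the mean frequency, and $\Omega_0$ and $D_0$ refer to the uncontrolled system. He showed that recursion lets even a weak $m$th harmonic produce a strong resonance near $m\Omega\tau=2\pi k$. At its centre, Eq. (1) gives $D_{\rm lin}\propto(1-R)^2$, however weak the harmonic is.

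Later work extended phase reduction to finite feedback gain, still for infinitesimal perturbations [6]. Noise-induced switching between coexisting frequencies was described approximately for a single delay [7,8]. None of these results controls the nonlinear effect of noise on a recursive resonance. That effect matters most for higher harmonics, whose locking force is small.

This Letter gives an exact theory for $R\to1$ at fixed noise. The closest mathematical work concerns self-interacting diffusions, which are driven by their own occupation measure. Benaïm, Ledoux and Raimond [9] introduced a slow equation for that measure and found a symmetry-breaking transition. Fluctuations of the measure were studied in [10], fading memory in [11], and the related collective phase of mean-field rotators in [12]. We borrow the slow-equation viewpoint. Those models have no delay line, and hence no resonator modes or $m{:}k$ resonances. To our knowledge, the diffusion formulas and the lower bound proved below are new for recursive feedback.

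Section 2 states the general results. Section 3 evaluates them for harmonic and anharmonic oscillators, and Section 4 discusses their scope. The longer proofs are in the appendices.

## 2. Phase description

We take the phase equation of [5] averaged over the fast oscillation, with the noise intensity averaged as well (cf. [2,4,8]). With $\delta=1-R$, it reads

$$d\varphi=[\omega+s_t(\varphi)]\,dt+\sigma\,dW,\qquad s_{t+\tau}(x)=R\,s_t(x)+\delta\,g(\varphi(t)-x), \tag{2}$$

$$g(x)=\sum_{m=1}^{M}\operatorname{Im}(\kappa_me^{imx}),\qquad \kappa_m=2a(\alpha_m+i\beta_m). \tag{3}$$

Here $a$ is the gain, and $\alpha_m,\beta_m$ are the sine and cosine coefficients of the susceptibility $h_{22}$ of [5]. The number $M$ is arbitrary, $\omega=\Omega_0-g(0)$, and $W$ is a standard Wiener process. We write $\sigma^2=D_0=2\Gamma>0$, so that $\Gamma=\varepsilon^2\langle f^2\rangle$ in the notation of [5].

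We call $s_t$ the field. Its initial values on $[0,\tau)$ are deterministic and bounded uniformly in $\delta$, so it stays uniformly bounded. All parameters except $\delta$ are fixed. Integrals without limits run over $[0,2\pi]$.

The field during one round trip, $u_n(\theta,x)=s_{n\tau+\theta}(x)$, belongs to $\mathcal H=L^2([0,\tau];V)$. Here $V$ is the space of real trigonometric polynomials with zero mean and degree at most $M$.

If the field is frozen at $u\in\mathcal H$ and repeated periodically, the phase has a unique $\tau$-periodic density $\rho^u(\theta,x)$ and a mean frequency $v(u)$. Appendix A shows that on the slow time $\bar t=\delta t/\tau$ the actual field follows

$$\frac{du}{d\bar t}=F(u)=\Phi(u)-u,\qquad \Phi(u)(\theta,x)=\int g(y-x)\rho^u(\theta,y)\,dy. \tag{4}$$

An $m{:}k$ *rotating state*, with $m$ and $k$ coprime, is a solution

$$u=S(x-\Lambda\theta-\nu\bar t),\qquad \Lambda=\frac{2\pi k}{m\tau}, \tag{5}$$

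where $S\in V$ has period $2\pi/m$. Put $\Delta=\omega-\Lambda$ and $B=\Delta+S$. The profile $S$ and the probability density $\rho$ in the rotating frame solve

$$\Gamma\rho''=(B\rho)',\qquad S(x)-\nu S'(x)=\int g(y-x)\rho(y)\,dy. \tag{6}$$

Let $u_*=S(x-\Lambda\theta)$, and let $A=F'(u_*)+\nu\partial_x$ be the linearization of (4) in the rotating frame. We call the state *stable* if the spectrum of $A$ lies in a half-plane $\operatorname{Re}\lambda\le-c<0$, apart from a simple zero eigenvalue due to rotation when $S\ne0$.

Fluctuations are determined by a linear problem for two $2\pi/m$-periodic functions $Q$ and $l$:

$$
\begin{gathered}
\Gamma Q'(y)+B(y)Q(y)+\int g(y-x)\,l(x)\,dx=\text{const},\qquad l+\nu l'=\rho Q,\\
\frac1{2\pi}\int Q=c_0,\qquad -\int l\,S'=c_1.
\end{gathered} \tag{7}
$$

Let $Q_0$ and $Q_1$ correspond to $(c_0,c_1)=(1,0)$ and $(0,1)$. Define the field phase $\psi$ by fitting $S(x-\Lambda t-\psi)$ to $s_t(x)$ over a round trip, in the least-squares sense.

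**Theorem 1.** *For a stable rotating state with $S\neq0$, problem (7) is uniquely solvable. Suppose $\|u_0-u_*\|=O(\sqrt\delta)$, and let $T=N\tau$ with*

$$\delta\to0,\qquad N\delta\to\infty,\qquad N\delta^2\to0. \tag{8}$$

*Define*

$$\Omega=\omega+\int\rho S,\qquad D=D_0\int\rho\,Q_0^2,\qquad D_{\rm f}=\frac{\delta^2}{\tau^2}D_0\int\rho\,Q_1^2. \tag{9}$$

*Then $[\varphi(T)-\varphi(0)-\Omega T]/\sqrt{DT}$ converges to a standard Gaussian, together with its first two moments. Also $[\psi(T)-\psi(0)-\nu\delta N]/\sqrt{D_{\rm f}T}$ converges in law to a standard Gaussian. Moreover,*

$$D=D_0\left(\frac{\partial\Omega}{\partial\Omega_0}\right)^2+D_0\operatorname{Var}_\rho Q_0. \tag{10}$$

*If the empty state $S=0$ is stable, the statement about $\varphi$ holds there with $\Omega=\omega$ and $D=D_0$.*

Equation (10) identifies the term missing from (1). Its sign agrees with the general fluctuation–response inequality of [13].

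The next result needs no stability assumption and no upper limit on the observation time. It therefore covers switching between coexisting states. Let $I_\mu$ be the modified Bessel functions, and put $r(z)=I_1(z)/I_0(z)$.

**Theorem 2.** *Let $K=\sum_m m|\kappa_m|$, and let $z_*$ be the largest root of $\Gamma z=Kr(z)$. For every $\omega$, every $\tau>0$ and all initial data as above,*

$$\liminf_{\delta\to0,\ \delta T\to\infty}\frac{\operatorname{Var}\varphi(T)}{T}\ \ge\ \frac{D_0}{I_0(z_*)^2}. \tag{11}$$

*In particular, the bound holds when $T\to\infty$ is taken before $R\to1$.*

The product formula for $I_0$ gives $r(z)/z=\sum_n2/(z^2+j_n^2)$, where $j_n$ are the positive zeros of $J_0$. Thus $r(z)/z$ decreases from $1/2$ to $0$, with negative derivative for $z>0$. It follows that $z_*=0$ when $K\le D_0$. In that case no choice of delay improves coherence in the limit $R\to1$.

## 3. Recursive feedback for harmonic and anharmonic oscillators at finite noise

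### 3.1. Harmonic oscillator

Here $g=a\sin x$ and $\omega=\Omega_0$. Take $a>0$ and $\Omega_0\tau=2\pi k$. The case $m=1$ of the results derived below gives

$$D=\begin{cases}D_0,&a<D_0,\\[2pt] D_0/I_0(z)^2,\quad \Gamma z=a\,r(z),\ z>0,&a>D_0.\end{cases} \tag{12}$$

The corresponding state is stable for every such delay, however long (Appendix B).

Since $K=a$, these values equal the right-hand side of (11). Thus **the constant in Theorem 2 is sharp** for this oscillator, and no other delay or detuning gives better coherence.

### 3.2. Anharmonic oscillator

First consider the empty state. The fields $\operatorname{Im}(Ee^{-im(x-\Lambda\theta)})$, with $1\le m\le M$ and all integers $k$, span $\mathcal H$. To first order in $E$, such a field produces the moment $\int\rho\,e^{imy}dy=E/[2(m\Gamma-i\Delta)]$. Its complex growth rate in (4) is therefore

$$\lambda_{mk}=\frac{\kappa_m}{2(m\Gamma-i\Delta)}-1.$$

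The mode grows precisely when

$$\Big(m\Gamma-\frac{a\alpha_m}2\Big)^2+\Big(\Delta+\frac{a\beta_m}2\Big)^2<\frac{a^2(\alpha_m^2+\beta_m^2)}4. \tag{13}$$

If the reverse strict inequality holds for all $m$ and $k$, the empty state is stable and has $D=D_0$.

Call the $m$th harmonic *isolated* if $\kappa_{2m}=\kappa_{3m}=\dots=0$. The other harmonics may be arbitrary. By (6), an $m{:}k$ state then has $S=-m\Gamma z\sin my$ after a shift of $y$.

For $z>0$, the moments $r_n=\int\rho\,e^{inmy}dy$ satisfy

$$r_{n-1}-r_{n+1}=\frac2z(n-i\gamma)\,r_n\quad(n\ge1),\qquad r_0=1,\qquad\gamma=\frac{\Delta}{m\Gamma}. \tag{14}$$

As for any tilted cosine potential [14], the decaying solution is $r_n=I_{n-i\gamma}(z)/I_{-i\gamma}(z)$. Equations (6) and (9) become

$$m\Gamma z\,(1+im\nu)=\kappa_m\frac{I_{1-i\gamma}(z)}{I_{-i\gamma}(z)},\qquad \Omega=\omega-m\Gamma z\operatorname{Im}r_1. \tag{15}$$

**Proposition 3.** *An isolated harmonic supports a nonzero rotating state, for some detuning, if and only if*

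$$\Gamma<\Gamma_m=\frac{a\alpha_m+|a|\sqrt{\alpha_m^2+\beta_m^2}}{2m}. \tag{16}$$

*Proof.* Multiply (14) by $\bar r_n$, take real parts and sum over $n\ge1$. The left side telescopes, giving

$$\operatorname{Re}r_1=\frac2z\sum_{n\ge1}n|r_n|^2>\frac2z|r_1|^2.$$

Hence $r_1/z$ lies in the open disc with centre $1/4$ and radius $1/4$. By (15),

$$m\Gamma=\operatorname{Re}(\kappa_mr_1/z)<(\operatorname{Re}\kappa_m+|\kappa_m|)/4,$$

which is (16).

Conversely, (16) implies (13) at $\Delta=-a\beta_m/2$. Then $\operatorname{Re}(\kappa_mr_1/z)$ exceeds $m\Gamma$ as $z\to0$ and tends to zero as $z\to\infty$. So the real part of the first equation in (15) has a positive root, and the imaginary part fixes $\nu$. ∎

### 3.3. Anharmonic resonances

Consider the centre $\Delta=0$ of the resonance of an isolated harmonic. A nonzero state exists exactly when $a\alpha_m>m\Gamma$. It is unique up to rotation, and

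$$m\Gamma z=2a\alpha_m\,r(z),\qquad m\nu=\frac{\beta_m}{\alpha_m},\qquad \rho=\frac{e^{z\cos my}}{2\pi I_0(z)}. \tag{17}$$

Appendix B proves that it is stable at every noise level at which it exists, provided

$$m\tau\max|g'|<2\pi. \tag{18}$$

This allows a first harmonic much larger than the resonant one.

The solutions of (7) are

$$Q_0=\frac{e^{-z\cos my}}{I_0(z)},\qquad Q_1=C\,(1-Q_0),\qquad C=\frac{1+\beta_m^2/\alpha_m^2}{2am\alpha_m\,r(z)^2}.$$

For $Q_0$, we have $\Gamma Q_0'+SQ_0=0$, and $l=\rho Q_0$ is constant. For $Q_1$, the equation for $l$ gives $\int l\,e^{-imx}dx=Cr/(1+im\nu)$. By (15), the integral term in (7) is then $-CS$, which cancels $\Gamma Q_1'+SQ_1=CS$. Finally,

$$-\int lS'=\frac{m^2\Gamma z\,Cr}{1+m^2\nu^2}=1.$$

Since $\int\rho Q_0=\int\rho Q_0^2=I_0(z)^{-2}$, Theorem 1 yields

$$D=\frac{D_0}{I_0(z)^2}=D_0\,\frac{\partial\Omega}{\partial\Omega_0}, \tag{19}$$

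$$D_{\rm f}=D_0\left[\frac{(1-R)(1+\beta_m^2/\alpha_m^2)}{2am\alpha_m\tau}\right]^2\frac{1-I_0(z)^{-2}}{r(z)^4}. \tag{20}$$

The second equality in (19) uses $\partial\Omega/\partial\Omega_0=\int\rho Q_0$, proved in Appendix A. The frequency response thus enters with the first power, whereas (1) has the second. The factor $I_0^{-2}$ is the Lifson–Jackson factor for slips in a periodic potential [15]. Here the oscillator generates that potential itself.

Without its last factor, (20) is the $R\to1$ asymptotics of Eq. (13) of [5] at $m\Omega\tau=2\pi k+\delta\beta_m/\alpha_m$. That factor tends to 1 for weak noise and diverges as $8/z^2$ at threshold. The $(1-R)^2$ law therefore survives for the phase of the field, while the oscillator keeps slipping relative to the field.

As an example, take the van der Pol oscillator with $\mu=0.7$ and the five harmonics tabulated in [5]. There $\alpha_3=-0.010249$ and $\beta_3=-0.003886$. Equation (16) gives

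$$\Gamma_3\approx1.2\times10^{-5}\quad(a=0.1),\qquad \Gamma_3\approx3.5\times10^{-4}\quad(a=-0.1).$$

The noise amplitude $\varepsilon=0.02$ used in [5] corresponds to $\Gamma=2\times10^{-4}$, if we take the harmonic value $\langle f^2\rangle=1/2$. At this noise level there is no third-harmonic state for $a=0.1$ in the limit $R\to1$. For $a=-0.1$ there is one, with $z\approx2.7$ and $D\approx D_0/14$ at the centre. Condition (18) guarantees its stability for resonant delays $\tau<19$.

## 4. Conclusion

For strong recursion, the linear theory can be replaced by formulas that are exact in the ratio of noise to feedback. An isolated harmonic sustains a resonance only below the noise level (16). At the centre of the resonance, the oscillator and the field diffuse according to (19) and (20). Increasing $R$ cannot take the diffusion of the oscillator below the floor (11).

These are theorems about the averaged model (2), whose derivation still requires noise and feedback to be weak compared with the oscillation frequency and the amplitude relaxation rate. They are limits as $R\to1$, and give no error bars for moderate $R$. Theorem 1 covers the observation times (8); for longer times we prove only the lower bound. The Lyapunov exponent considered in [5] depends on the phase dependence of the noise, which (2) averages out, and is not treated here.

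## Appendix A. Derivation of Eqs. (4), (9) and (10)

In the appendices, $c$ and $C$ denote positive constants independent of $\delta$ and $T$.

### A.1. Averaging

We use the Poisson-equation method of stochastic approximation [16]. Let $P_u$ be the one-trip transition kernel, on the circle, of the phase in a frozen field $u$.

The Girsanov density of this trip relative to $u=0$ is smooth in $u\in\mathcal H$. Its moments, those of its inverse and those of its derivatives are bounded on bounded sets. Cauchy–Schwarz then gives $P_u(x,E)\ge c|E|^2$, so $P_u$ contracts total variation uniformly. Its invariant law and the solutions of its Poisson equations are therefore smooth in $u$, with derivatives bounded on bounded sets. The same holds for $\Phi$ and $v$. Also, $\rho^u(\theta,\cdot)\in L^1$ is Lipschitz in $u$, uniformly in $\theta$.

Put $\varphi_n=\varphi(n\tau)$ and $Y_n(\theta,x)=g(\varphi(n\tau+\theta)-x)$, so that $u_{n+1}=u_n+\delta(Y_n-u_n)$. Solving the Poisson equations gives bounded functions $\chi,\chi_0$, periodic in the phase, such that

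$$
\begin{aligned}
Y_n&=\Phi(u_n)+\xi_{n+1}+\chi(\varphi_n,u_n)-\chi(\varphi_{n+1},u_n),\\
\varphi_{n+1}-\varphi_n&=\tau v(u_n)+\eta_{n+1}+\chi_0(\varphi_n,u_n)-\chi_0(\varphi_{n+1},u_n).
\end{aligned} \tag{A.1}
$$

Here $\xi$ and $\eta$ are martingale differences. The first is bounded, and the second has bounded moments.

The corrected field $\hat u_n=u_n+\delta\chi(\varphi_n,u_n)$ obeys

$$\hat u_{n+1}=\hat u_n+\delta F(\hat u_n)+\delta\xi_{n+1}+O(\delta^2). \tag{A.2}$$

By Gronwall's inequality, $u_n$ follows (4) on bounded intervals of slow time, with root-mean-square error $O(\sqrt\delta)$. This estimate is uniform over bounded initial fields.

### A.2. Confinement near a stable state

Let $J=-\partial_x$, which is bounded on $\mathcal H$. Let $L_1$ be the functional with $L_1A=0$ and $L_1Ju_*=1$. Near the circle of rotated states, write

$$u=e^{\psi J}(u_*+w),\qquad L_1w=0.$$

This $\psi$ differs from the fitted phase by $O(\|w\|)$, which will be negligible. Rotation symmetry turns (4) into

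$$(\dot\psi-\nu)J(u_*+w)+\dot w=Aw+O(\|w\|^2).$$

Applying $L_1$ gives

$$\dot\psi=\nu+O(\|w\|^2),\qquad \dot w=Aw+O(\|w\|^2). \tag{A.3}$$

By stability, $U=\int_0^\infty\|e^{tA}w\|^2dt$ is equivalent to $\|w\|^2$, and $\dot U\le-cU$ for small $w$.

Evaluate $\psi$, $w$ and $U$ at $\hat u_n$. Let $n_*$ be the first $n$ at which $U_n$ exceeds a small fixed constant. For $n<n_*$, Eq. (A.2) gives

$$\mathbb E_nU_{n+1}\le(1-c\delta)U_n+C\delta^2,\qquad |U_{n+1}-U_n|\le C(\delta\sqrt{U_n}+\delta^2),$$

where $\mathbb E_n$ is the expectation given the past. Expanding the cube and using Young's inequality, we obtain $\mathbb E_nU_{n+1}^3\le(1-c\delta)U_n^3+C\delta^4$. Since $U_0=O(\delta)$ and $N\delta\ge1$,

$$\mathbb E[\|w_n\|^6;\,n<n_*]\le C\delta^3,\qquad \mathbb P(n_*\le N)\le CN\delta^4. \tag{A.4}$$

The drift in (2) is bounded. The event $n_*\le N$ therefore contributes only $O(N^3\delta^4)+o(N)=o(N)$ to the second moment of $\varphi_N-\varphi_0-\Omega T$. We may thus stop all sums at $n_*$.

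### A.3. Gaussian limit

Rotation symmetry gives $v'(u_*)Ju_*=0$, and $A$ is invertible on $\ker L_1$. Hence there is a unique functional $L$ with

$$LA=-c_0v'(u_*),\qquad LJu_*=c_1. \tag{A.5}$$

Set $\Psi(u)=\tau(c_1\psi+Lw)$. Then $\Psi'(u_*)=\tau L$. Since $v(u_*)=\Omega$, Eq. (A.3) gives

$$c_0\tau[v(u)-\Omega]+\Psi'(u)F(u)=c_1\tau\nu+O(\|w\|^2).$$

Expand $\Psi(\hat u_{n+1})-\Psi(\hat u_n)$ using (A.2), divide by $\delta$, and add $c_0$ times the second line of (A.1). Summing over $n$ gives

$$c_0(\varphi_N-\varphi_0-\Omega T)+\frac{c_1\tau}\delta(\psi_N-\psi_0-\nu\delta N)=\sum_{n<N}\big[c_0\eta_{n+1}+\Psi'(\hat u_n)\xi_{n+1}\big]+\mathcal R, \tag{A.6}$$

where

$$|\mathcal R|\le C\Big(1+N\delta+\frac{\|w_0\|+\|w_N\|}\delta+\sum_{n<N}\|w_n\|^2\Big).$$

By (A.4) and (8), the root mean square of $\mathcal R$ is $O(\delta^{-1/2}+N\delta)=o(\sqrt N)$.

The martingale increments in (A.6) have bounded fourth moments. Up to $O(\delta)$, their conditional variance is a bounded function of $(\varphi_n,u_n)$ that is smooth in $u_n$. Apply the decomposition (A.1) to this function. Its average over $n<N$ then differs by $O(N^{-1/2}+\delta)$ from the average of its frozen stationary mean.

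That mean is rotation invariant, so by (A.4) it converges to its value at $u_*$. The martingale central limit theorem now applies, and second moments converge as well. The limiting variance per trip is that of

$$\sum_n\big[c_0(\varphi_{n+1}-\varphi_n)+\tau LY_n\big] \tag{A.7}$$

in the frozen field $u_*$.

### A.4. Evaluation of the variance

The shifts $(\theta,x)\mapsto(\theta+t,x+\Lambda t)$ fix $u_*$, commute with $A$ and preserve $v$. By uniqueness they preserve $L$. Hence

$$Lw=\frac1\tau\int_0^\tau\!\!\int\tilde l(x-\Lambda\theta)\,w(\theta,x)\,dx\,d\theta$$

for some $2\pi/m$-periodic $\tilde l\in V$.

For any such $\tilde l$, put $G(y)=\int g(y-x)\tilde l(x)\,dx$. Let $Q$ be the periodic solution of $\Gamma Q'+BQ+G=\text{const}$ with mean $c_0$. It exists and is unique, because $Q\mapsto\Gamma Q''+(BQ)'$ is a Fokker–Planck operator whose kernel is spanned by a positive function.

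Freeze the field at $u_*+w$, with $w\in\mathcal H$ arbitrary, and put $y=\varphi-\Lambda t$. Itô's formula for a primitive of $Q$ gives

$$c_0y(T)+\int_0^TG(y)\,dt=\text{const}\cdot T+\int_0^TQ\,w\,dt+\sigma\int_0^TQ\,dW+O(1). \tag{A.8}$$

The left side equals (A.7) up to a deterministic term. Taking $w=0$ shows that its variance per unit time is $D_0\int\rho Q^2$.

Differentiating the mean growth rate in (A.8) with respect to $w$ gives

$$c_0v'(u_*)w+L\Phi'(u_*)w=\frac1\tau\int_0^\tau\!\!\int(\rho Q)(x-\Lambda\theta)\,w\,dx\,d\theta.$$

Since $A=\Phi'(u_*)-1+\nu\partial_x$, the first condition in (A.5) says that $\tilde l+\nu\tilde l'$ is the projection of $\rho Q$ on $V$. The second says that $-\int\tilde lS'=c_1$. Thus (A.5) is equivalent to (7), with $\tilde l$ the projection of $l$. This proves unique solvability and (9).

By the implicit function theorem, the state depends smoothly on $\omega$. Differentiate $F(u_*)=\nu Ju_*$ with respect to $\omega$, and apply $L$ with $(c_0,c_1)=(1,0)$. This gives $v'(u_*)\partial_\omega u_*=L\partial_\omega\Phi$. Equation (A.8) with a constant perturbation of the drift then yields

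$$\frac{\partial\Omega}{\partial\Omega_0}=\partial_\omega v+L\partial_\omega\Phi=\int\rho Q_0,$$

which proves (10).

For the empty state, omit $\psi$ and take $w=u$. Then $v'(0)=0$, $L=0$ and $Q=1$. ∎

## Appendix B. Stability at the centre of a resonance

The complexification of $\mathcal H$ splits into orthogonal $A$-invariant blocks of bounded dimension. They consist of the functions $e^{i\varpi\theta}f(x-\Lambda\theta)$, with $\varpi\in(2\pi/m\tau)\mathbb Z$.

**The block $\varpi=0$.** Here $f$ has period $2\pi/m$. For a field $\operatorname{Im}(Ee^{-imy})$, the slow equation in the rotating frame is

$$\dot E=(1+im\nu)\left[2a\alpha_m\,r\!\left(\frac{|E|}{m\Gamma}\right)\frac E{|E|}-E\right].$$

Its eigenvalues at (17) are $0$ and $zr'(z)/r(z)-1<0$. Higher multiples of the $m$th harmonic are not regenerated, and decay at rate 1.

**The blocks $\varpi\ne0$.** Let $\mathcal L=\Gamma\partial_y^2+S\partial_y$. By Duhamel's formula, $\Phi'(u_*)$ acts as

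$$f\longmapsto\int\rho(y)f(y)\,\partial_y(i\varpi-\mathcal L)^{-1}g(y-x)\,dy. \tag{B.1}$$

The operator $\mathcal L$ is self-adjoint in $L^2(\rho)$, and $\Gamma\|h'\|_\rho^2=\langle h,-\mathcal Lh\rangle_\rho$. The spectral theorem gives

$$\|\partial_y(i\varpi-\mathcal L)^{-1}h\|_\rho\le\|h'\|_\rho/|\varpi|.$$

So (B.1) has norm at most $\max|g'|/|\varpi|$ in the supremum norm. The term $\nu\partial_x$ generates isometries in that norm. Every eigenvalue of $A$ in these blocks therefore satisfies

$$\operatorname{Re}\lambda\le-1+\frac{m\tau\max|g'|}{2\pi}.$$

This proves stability under (18).

**The harmonic oscillator.** For $g=a\sin x$ we have $\nu=0$. By parity, (B.1) is diagonal on $f=h'$, with $h=\sin y$ or $h=\cos y$. Its eigenvalues are

$$\frac a\Gamma\sum_j\frac{h_j^2\,\mu_j}{\mu_j+i\varpi},$$

where $\mu_j>0$ are the nonzero eigenvalues of $-\mathcal L$ and $h_j$ are the coefficients of $h$ in its eigenbasis. At $\varpi=0$ these two numbers are $1$ and $zr'/r<1$. Their real parts decrease strictly with $|\varpi|$, so the state is stable for every resonant delay. ∎

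## Appendix C. Derivation of the bound (11)

We express the variance through the response to a phase kick. We then bound this response in terms of the phase density, and show that the density cannot be too concentrated.

### C.1. The response depends weakly on recent changes of the field

Restart (2) at time $t$ from the phase $x$, with field $u$ on $[t,t+\tau)$. Let $q(t,x;u)$ be the $x$-derivative of the resulting mean of $\varphi(T)$. Adding $2\pi$ to $x$ adds $2\pi$ to $\varphi(T)$, so

$$\int q(t,x;u)\,dx=2\pi. \tag{C.1}$$

Let $q_t$ be its value at the actual phase and field. The Clark–Ocone formula [17] gives

$$\varphi(T)-\mathbb E\varphi(T)=\sigma\int_0^Tq_t\,dW,\qquad \operatorname{Var}\varphi(T)=D_0\int_0^T\mathbb Eq_t^2\,dt. \tag{C.2}$$

Fix an integer $n\ge1$. Let $\tilde u$ be the field $n$ trips earlier, that is, $s_{t'-n\tau}$ for $t'\in[t,t+\tau)$. It is known at time $t-n\tau$, and it differs from the actual field by $O(\delta)$. Put $\tilde q_t=q(t,\varphi(t);\tilde u)$. We claim that

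$$\int_{n\tau}^{T-\tau}\mathbb E(q_t-\tilde q_t)^2dt\le C\delta\int_0^T\mathbb Eq_t^2\,dt. \tag{C.3}$$

In this subsection constants may depend on $n$, and $\mathbb E_t$ is the expectation given the past up to $t$.

Following Bismut's integration-by-parts method, shift the path by a small multiple of the ramp $\zeta(t')=1-(t'-t)/\tau$ on $[t,t+\tau)$. This changes the starting phase and leaves $\varphi(T)$ fixed. Differentiating the Girsanov density of the shift gives

$$q_t=-\frac1\sigma\mathbb E_t\Big[\varphi(T)\int_t^Tb\,dW\Big]=-\mathbb E_t\int_t^Tq_{t'}\,b(t')\,dt'. \tag{C.4}$$

With $j=\lfloor(t'-t)/\tau\rfloor$, the kernel is

$$b(t')=\begin{cases}-1/\tau-\zeta(t')\,s_{t'}'(\varphi(t')),&j=0,\\[2pt] -\delta R^{j-1}\zeta(t'-j\tau)\,g'\big(\varphi(t'-j\tau)-\varphi(t')\big),&j\ge1.\end{cases}$$

The system restarted with $\tilde u$ has an analogous kernel $\tilde b$. On a given path, $\tilde b-b$ is $O(\delta)$ for $j=0$ and zero afterwards. The drift of that system exceeds the actual drift by

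$$G(t')=\sum_{|k|\le M}G_k(t')e^{ik\varphi(t')},\qquad |G_k(t')|\le C\delta e^{-\delta(t'-t)/\tau},$$

where the coefficients $G_k$ are known at time $t$.

Let $Z_{t'}$ be the corresponding Girsanov density, and put

$$X_{t'}=\int_t^{t'}\tilde b\,(dW-\sigma^{-1}G\,dt''),\qquad \Xi_t=\int_t^{t+\tau}b\,dW.$$

Since $d(ZX)=Z(\tilde b+XG/\sigma)\,dW$, the first equality of (C.4) for the restarted system, together with (C.2), gives

$$q_t-\tilde q_t=\mathbb E_t\int_t^Tq_{t'}\big[Z\tilde b-b+ZXG/\sigma\big]dt'.$$

Both $\int_t^TG^2$ and $\int_{t+\tau}^T\tilde b^2$ are $O(\delta)$. Hence $Z=1+O(\sqrt\delta)$ in every conditional $L^p$ with $p<\infty$. Likewise $Z_{t'}X_{t'}=\Xi_t+O(\sqrt\delta)$ for $t'\ge t+\tau$.

Define $\Pi(t)=\mathbf 1_{[0,\tau]}(t)+\delta e^{-\delta t/\tau}$ for $t\ge0$; its integral is $2\tau$. The preceding estimates give

$$
\begin{aligned}
|q_t-\tilde q_t|\le{}&C\sqrt\delta\int_t^T\Pi(t'-t)\,(\mathbb E_tq_{t'}^2)^{1/2}dt'\\
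&+C\sum_{|k|\le M}\int_{t+\tau}^T\delta e^{-\delta(t'-t)/\tau}\,\big|\mathbb E_t[q_{t'}e^{ik\varphi(t')}\Xi_t]\big|\,dt'.
\end{aligned} \tag{C.5}
$$

The first term satisfies (C.3) by Young's convolution inequality.

For the second term, fix $t'$ and $k$. Represent $q_{t'}e^{ik\varphi(t')}$ as its mean plus $\int_0^{t'}H\,dW$. Itô's isometry gives

$$\big|\mathbb E_t[q_{t'}e^{ik\varphi(t')}\Xi_t]\big|^2\le C\,\mathbb E_t\int_t^{t+\tau}|H|^2dt''.$$

The expectation of the right side, integrated over $t\le t'-\tau$, is at most $C\,\mathbb Eq_{t'}^2$. By Cauchy–Schwarz, the square of the second term in (C.5) is at most

$$C\delta\sum_k\int_{t+\tau}^T\big|\mathbb E_t[q_{t'}e^{ik\varphi(t')}\Xi_t]\big|^2dt'.$$

Taking expectations and integrating over $t$ proves (C.3).

### C.2. Concentration of the frozen density

For $u=\sum_m\operatorname{Im}(E_m(\theta)e^{-imx})$, define

$$\|u\|_*=\Gamma^{-1}\operatorname*{ess\,sup}_\theta\sum_mm|E_m(\theta)|.$$

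**Lemma.** *If $\|u\|_*\le z$, then for every $\theta$ and every $m\ge1$,*

$$\Big|\int\rho^ue^{imx}dx\Big|\le r(z),\qquad \int\frac{dx}{\rho^u}\le(2\pi)^2I_0(z)^2. \tag{C.6}$$

*Proof.* We use a mass comparison in the spirit of parabolic symmetrization [18]. Fejér smoothing in $\theta$ preserves the hypothesis and converges in $\mathcal H$. We may therefore assume that $\rho=\rho^u$ is smooth in $\theta$ and analytic in $x$.

Every function $\cos(mx-\alpha)$ has the same distribution of values as $\cos x$. So every set $E$ of length $\ell$ satisfies

$$-\int_E\partial_xu\,dx\le2\Gamma z\sin(\ell/2).$$

Put $\rho_z=e^{z\cos x}/[2\pi I_0(z)]$ and $\mathcal M_z(\ell)=\int_{-\ell/2}^{\ell/2}\rho_z\,dx$. Fix $z_1>z$, and suppose that $\int_E\rho\,dx-\mathcal M_{z_1}(|E|)$ has a positive maximum over $\theta$ and $E$.

The maximizing set is a superlevel set $\{\rho>\rho_0\}$ of some length $\ell\in(0,2\pi)$. Up to a null set, it is a finite union of separated arcs. Move two of their endpoints $x_1,x_2$ outwards by $h/2$ each. The first- and second-order conditions at $h=0$ give

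$$\rho_0=\rho_{z_1}(\ell/2),\qquad |\rho'(x_1)|+|\rho'(x_2)|\ge2z_1\rho_0\sin(\ell/2).$$

Maximality in the periodic variable $\theta$ and the Fokker–Planck equation now give

$$0=\partial_\theta\!\int_E\rho\,dx=-\Gamma\sum_{\partial E}|\rho'|-\rho_0\int_E\partial_xu\,dx\le-2\Gamma\rho_0(z_1-z)\sin(\ell/2)<0.$$

This is a contradiction. Letting $z_1\downarrow z$, we obtain $\int_E\rho\,dx\le\mathcal M_z(|E|)$ for all $E$.

Integrating this over the superlevel sets of $\cos(mx-\alpha)$ proves the first bound. By the Hardy–Littlewood–Pólya majorization inequality, $\int f(\rho)\le\int f(\rho_z)$ for convex $f$. The choice $f(\rho)=1/\rho$ proves the second. ∎

The lemma gives $\|\Phi(u)\|_*\le(K/\Gamma)\,r(\|u\|_*)$. Solutions of (4) therefore satisfy

$$\|u(\bar t)\|_*\le e^{-\bar t}\|u(0)\|_*+\frac K\Gamma\int_0^{\bar t}e^{-(\bar t-t')}r(\|u(t')\|_*)\,dt'.$$

Since $r$ is increasing, $\|u\|_*$ is dominated by the solution of $\dot z=(K/\Gamma)r(z)-z$. For each $\epsilon>0$ there is thus a slow time $\bar t_\epsilon$ after which $\|u\|_*\le z_*+\epsilon$. This time is uniform over bounded initial fields.

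### C.3. Completion of the proof

Let $p$ be the density of $\varphi(t)$ modulo $2\pi$, conditional on the past up to $t-n\tau$. Since $\tilde u$ is known at that time, (C.1) and Cauchy–Schwarz give

$$\mathbb E_{t-n\tau}\,\tilde q_t^2=\int p(x)\,q(t,x;\tilde u)^2dx\ge\frac{(2\pi)^2}{\int p^{-1}dx}. \tag{C.7}$$

On $[t-n\tau,t]$, the actual field differs by $O(n\delta)$ from the periodic extension of $\tilde u$. Girsanov's theorem and the contraction in Appendix A.1 give

$$\|p-\rho^{\tilde u}(t,\cdot)\|_{L^1}\le Ce^{-cn}+C_n\delta.$$

For $t\ge(n+2)\tau+\bar t_\epsilon\tau/\delta$, apply the averaging estimate following (A.2), restarted $\lceil\bar t_\epsilon/\delta\rceil$ trips before $\tilde u$. It shows that $\tilde u$ is within $O(\sqrt\delta)$, in root mean square, of a field with $\|u\|_*\le z_*+\epsilon$. This holds uniformly in $t$.

All the densities involved have a common positive lower bound. Indeed, the drift field during the last trip is bounded and is known at its start, so Aronson's Gaussian lower bound for the transition density applies [19]. On such densities, the right side of (C.7) is Lipschitz in $L^1$. Hence (C.6) gives

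$$\mathbb E\tilde q_t^2\ge I_0(z_*+\epsilon)^{-2}-Ce^{-cn}-C_{n,\epsilon}\sqrt\delta.$$

Because $\delta T\to\infty$, the excluded times form a vanishing fraction of $[0,T]$. Equations (C.2) and (C.3) now imply

$$\liminf\frac{\operatorname{Var}\varphi(T)}{D_0T}\ge I_0(z_*+\epsilon)^{-2}-Ce^{-cn}.$$

Letting $n\to\infty$ and $\epsilon\to0$ proves (11). ∎
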